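\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{A Short Solution of the Random Tur\'an Problem\\ for Theta Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(G_{n,p},F)$ be the largest size of an $F$-free subgraph of the random graph $G_{n,p}$. McKinley and Spiro found essentially tight bounds on this quantity when $F$ is a theta graph with sufficiently many paths. We give a short proof of their theorem. Our proof of the upper bound is self-contained and works for any number of paths. The main step shows that the breadth-first search argument of Faudree and Simonovits still finds a theta graph when a sparse family of cycles is forbidden.
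\end{abstract}

\section{Introduction}

The \textit{Tur\'an number} $\ex(n,F)$ records how many edges a graph on $n$ vertices can have without containing a copy of $F$. One of the few bipartite families for which its order is understood is that of the \textit{theta graphs} $\theta_{a,b}$, formed by joining two vertices with $a$ internally disjoint paths of length $b$. Faudree and Simonovits~\cite{FS} proved $\ex(n,\theta_{a,b})=O(n^{1+1/b})$, and Conlon~\cite{Conlon} gave a matching construction for $a$ large in terms of $b$.

The random Tur\'an problem asks for $\ex(G_{n,p},F)$, the largest size of an $F$-free subgraph of the binomial random graph $G_{n,p}$. Conlon and Gowers~\cite{CG} and Schacht~\cite{Schacht} settled its asymptotics for non-bipartite $F$. In the bipartite case, F\"uredi~\cite{Furedi} treated $C_4$, and Morris and Saxton~\cite{MS} treated even cycles and complete bipartite graphs, including $\theta_{2,b}=C_{2b}$ and $\theta_{a,2}=K_{2,a}$. Upper bounds for all theta graphs follow from work of Corsten and Tran~\cite{CT} and of Jiang and Longbrake~\cite{JL}, but their dependence on $p$ deteriorates as $a$ grows. The correct dependence was found by McKinley and Spiro~\cite{McS}, with the lower bound coming from Spiro~\cite{Spiro}. Below, \textit{w.h.p.}\ means with probability tending to 1 as $n\to\infty$, and $f\gg g$ means $f/g\to\infty$.

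\begin{thm}[\cite{McS}]\label{thm:main}
For each $b\ge2$ there is an $a_0=a_0(b)$ such that for every fixed $a\ge a_0$, w.h.p.
\[
\ex(G_{n,p},\theta_{a,b})=\begin{cases}
\Theta\big(p^{1/b}n^{1+1/b}\big) & p\ge n^{-\frac{b-1}{ab-1}}(\log n)^{2b},\\
n^{2-\frac{a(b-1)}{ab-1}}(\log n)^{O(1)} & n^{-\frac{b-1}{ab-1}}(\log n)^{2b}\ge p\ge n^{-\frac{a(b-1)}{ab-1}},\\
(1+o(1))p\binom n2 & n^{-\frac{a(b-1)}{ab-1}}\gg p\gg n^{-2}.
\end{cases}
\]
\end{thm}

We give a short proof of Theorem~\ref{thm:main}. The difficult part is the upper bound in the first range, which is proved in \cite{McS} for $a\ge100$. Our argument needs no such restriction.

\begin{thm}\label{thm:upper}
Fix $a,b\ge2$. If $p\ge n^{-\frac{b-1}{ab-1}}(\log n)^{2b}$, then w.h.p.\ $\ex(G_{n,p},\theta_{a,b})=O(p^{1/b}n^{1+1/b})$.
\end{thm}

The proof of Theorem~\ref{thm:upper} invokes no outside results. For the lower bounds in Theorem~\ref{thm:main} we use only Conlon's construction and the Efron--Stein inequality.

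\subsection{Proof Outline}

\subsubsection{Previous Ideas}

Like \cite{CT,JL,McS,MS}, we use the container method of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. Its usual input is balanced supersaturation: every dense graph should have many copies of $\theta_{a,b}$, with no set of edges lying in too many of them. Campos and Samotij~\cite{CS} recast this input in a form which suits us better. One must show that if every copy of $\theta_{a,b}$ contains a member of a family $\cF$ of edge sets, then $\cF$ has large weight.

Members of $\cF$ which are forests can be handled by passing to a random set of vertices and deleting an edge from each forest that survives. This idea is due to Jiang and Longbrake~\cite{JL}, building on Ferber, McKinley and Samotij~\cite{FMS}. The obstacle is the edge sets which contain cycles. To control these, McKinley and Spiro refine the expansion analysis of \cite{MS}, maintain logarithmically many collections of theta graphs subject to four types of codegree bounds, and run an embedding algorithm with three cases.

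\subsubsection{New Ideas}

We replace this machinery with two observations.

\textbf{One Cycle per Set}. After sampling, we replace each surviving member of $\cF$ which is not a forest by just one of its cycles. In the relevant range of $p$ the resulting family is sparse: if the sample has $N=d^b$ vertices, then a typical edge lies in at most $d^{b-1}$ of these cycles. It remains to find a single copy of $\theta_{a,b}$ which contains none of them.

\textbf{Sampling Inside a Level}. The argument of Faudree and Simonovits builds a theta graph from a breadth-first search tree and the edges between two consecutive levels $L_i$ and $L_{i+1}$. At most $d^{b-h}|L_i|$ forbidden cycles of the relevant shape climb $h$ levels up the tree, and each has exactly $b-h$ vertices in $L_{i+1}$. If we keep each vertex of $L_{i+1}$ with probability $1/d$, then only $O(|L_i|)$ of these cycles survive on average. We can afford to delete an edge from each, and the classical argument then goes through.

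\subsection{Organization and Notation}

Section~\ref{sec:aux} contains two auxiliary lemmas. We deal with forbidden cycles in Section~\ref{sec:cycles} and with arbitrary edge sets in Section~\ref{sec:edges}. Theorems~\ref{thm:main} and~\ref{thm:upper} are deduced in Section~\ref{sec:finish}. In Section~\ref{sec:conclusion} we answer a question from \cite{McS} about balanced supersaturation.

We fix $a,b\ge2$ and write $\theta=\theta_{a,b}$. Implicit constants depend only on $a,b$. The $a$ paths defining $\theta$ are its \textit{main paths}. Every cycle of $\theta$ is the union of two main paths, and so has length $2b$. We identify a set $\sigma$ of edges with the graph it forms, and write $v(\sigma)$ for its number of vertices. A \textit{cover} of a graph $G$ is a family $\cF$ of non-empty edge sets such that every copy of $\theta$ in $G$ contains a member of $\cF$. For $\tau>0$, the \textit{$\tau$-weight} of a family of sets is
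\[w_\tau(\cF)=\sum_{\sigma\in\cF}\tau^{|\sigma|}.\]

\section{Auxiliary Results}\label{sec:aux}

\subsection{Trees}

The first lemma is a version of the main step in the argument of Faudree and Simonovits~\cite{FS}; compare also \cite[Lemma~4.1]{JMY}. We need to know the shape of the theta graph it produces.

\begin{lem}\label{lem:tree}
Let $0\le i\le b-1$, let $T$ be a rooted tree, and let $L$ be its set of vertices at depth $i$. Let $B$ be a bipartite graph with parts $L$ and $W$, where $W\cap V(T)=\emptyset$. If
\[e(B)>(2ab)^i(|L|+|W|),\]
then for some $1\le h\le i$ there is a copy of $\theta$ in which every main path descends $h$ edges in $T$ from a common vertex at depth $i-h$, and then continues with $b-h$ edges of $B$.
\end{lem}

\begin{proof}
Put $k=ab$. Assuming there is no such copy, we prove $e(B)\le(2k)^i(|L|+|W|)$ by induction on $i$. If $i=0$, then $|L|=1$ and $e(B)\le|W|$. Let $i\ge1$ and $L\neq\emptyset$. Color each vertex of $L$ by the child of the root whose subtree contains it. Repeatedly delete from $B$ a vertex of $L$ with fewer than $k$ remaining neighbors, or a vertex of $W$ whose remaining neighbors have fewer than $k$ colors.

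Suppose a non-empty graph remains. In it we greedily embed a spider with $a$ legs of length $b-i$, giving distinct colors to its vertices in $L$. This is possible because the spider has fewer than $k$ vertices. We put its center in $L$ if $b-i$ is even and in $W$ otherwise, so that all the legs end in $L$. The paths of $T$ from the root to these $a$ ends meet each other only at the root, and meet the spider only at their last vertices. This gives a copy of $\theta$ with $h=i$, a contradiction.

So every vertex is deleted. Give each $w\in W$ a color that was most frequent among its remaining neighbors when it was deleted (any color, if it had none). Let $B_c$ be the subgraph of $B$ induced by the vertices of color $c$. Deleting a vertex $w\in W$ of color $c$ removed at most $k\deg_{B_c}(w)$ edges. Applying the inductive hypothesis to each $B_c$ and the subtree rooted at $c$, we get
\[e(B)\le k|L|+k\sum_c e(B_c)\le k|L|+k(2k)^{i-1}(|L|+|W|)\le(2k)^i(|L|+|W|).\qedhere\]
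\end{proof}

\subsection{Containers}

The second lemma is a form of the container lemma of Campos and Samotij~\cite[Theorem~A]{CS}. We give a short proof in Appendix~\ref{app:containers}.

\begin{lem}\label{lem:containers}
For all $r\ge1$ and $\ep>0$ there is a constant $D$ with the following property. Given $\tau>0$ and an $r$-uniform hypergraph on a finite set $V$, one can assign a set $f(S)\sub V$ to each independent set $S$ so that:
\begin{itemize}
\item[(a)] Every independent set $I$ has a subset $S$ with $|S|\le D\tau|V|$ and $I\sub f(S)$.
\item[(b)] For each independent $S$ there is a family $\cF$ of non-empty sets with $w_\tau(\cF)\le\ep\tau|V|$ such that every hyperedge inside $f(S)$ contains a member of $\cF$.
\end{itemize}
\end{lem}

\section{Covers by Cycles}\label{sec:cycles}

The following is the key step of the paper. Its case $\cC=\emptyset$ is the Faudree--Simonovits theorem. Throughout we let $A=(2ab)^b+b$.

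\begin{prop}\label{prop:cycles}
If a graph $G$ on $N\ge1$ vertices has a cover $\cC$ consisting of cycles of length $2b$, then
\[e(G)\le 8A\big(N^{1+1/b}+N^{1/b-1}|\cC|\big).\]
\end{prop}

\begin{proof}
Put $d=N^{1/b}$ and suppose the bound fails. Delete every edge that lies in more than $d^{b-1}$ members of $\cC$. This removes at most $2bN^{1/b-1}|\cC|$ edges, so at least $8AdN$ remain. The remaining graph therefore has a connected bipartite subgraph $G'$ of minimum degree at least $4Ad$. Let $T$ be a breadth-first search tree of $G'$ with levels $L_0,L_1,\ldots$, and let $e_i$ be the number of edges of $G'$ between $L_i$ and $L_{i+1}$. We prove by induction that, for $0\le i\le b-1$,
\begin{align}
e_i&\le A\big(d|L_i|+|L_{i+1}|\big),\label{eq:sparse}\\
|L_{i+1}|&\ge d|L_i|.\label{eq:growth}
\end{align}
This gives $|L_b|\ge d^b=N$, a contradiction because $L_b$ omits the root. Both inequalities hold for $i=0$, since $e_0=|L_1|\ge4Ad$. Let $i\ge1$.

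For $1\le h\le i$, let $\cC_h$ be the set of cycles of $\cC$ which consist of two paths descending in $T$ from a common vertex of $L_{i-h}$ to $L_i$, together with a path of length $2(b-h)$ in $G'$ that joins their ends and alternates between $L_i$ and $L_{i+1}$. Each such cycle uses one of the $|L_{i-h+1}|$ edges of $T$ between $L_{i-h}$ and $L_{i-h+1}$. Each of these edges lies in at most $d^{b-1}$ members of $\cC$, so the earlier cases of \eqref{eq:growth} give
\[|\cC_h|\le d^{b-1}|L_{i-h+1}|\le d^{b-h}|L_i|.\]

Form $W\sub L_{i+1}$ by keeping each vertex independently with probability $1/d$. Say that a cycle of $\cC_h$ \textit{survives} if all $b-h$ of its vertices in $L_{i+1}$ are kept. The expected number of survivors in each $\cC_h$ is at most $|L_i|$. Let $B$ consist of the edges of $G'$ between $L_i$ and $W$, with one such edge removed from each survivor. Then
\[\E[e(B)]\ge e_i/d-b|L_i|.\]

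Now apply Lemma~\ref{lem:tree} to $B$ and the part of $T$ of depth at most $i$. A copy of $\theta$ as in that lemma would contain a member of $\cC$. This cycle would be a union of two main paths, hence a surviving member of some $\cC_h$ from which no edge was removed, which is impossible. Thus we always have $e(B)\le(2ab)^b(|L_i|+|W|)$. Taking expectations gives
\[e_i/d-b|L_i|\le(2ab)^b\big(|L_i|+|L_{i+1}|/d\big),\]
which implies \eqref{eq:sparse}.

Since $G'$ is bipartite, every edge at $L_i$ goes to $L_{i-1}$ or $L_{i+1}$. Using \eqref{eq:sparse} for $i-1$ and $i$, together with $|L_{i-1}|\le|L_i|$ and $d\ge1$, we obtain
\[4Ad|L_i|\le e_{i-1}+e_i\le A\big(3d|L_i|+|L_{i+1}|\big).\]
This proves \eqref{eq:growth}.
\end{proof}

\section{Covers by Edge Sets}\label{sec:edges}

We now pass to arbitrary covers. From here on we write
\[K=32A,\qquad q_*=n^{-\frac{b-1}{ab-1}}.\]

\begin{prop}\label{prop:edges}
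Let $n\ge2$, $q_*\le q\le1$ and $0<\tau\le q$. Every cover $\cF$ of an $n$-vertex graph $G$ satisfies
\[\tau e(G)\le K\big(q^{1/b}n^{1+1/b}+w_\tau(\cF)\big).\]
\end{prop}

\begin{proof}
We may assume that each member of $\cF$ lies in a copy of $\theta$ in $G$. Let $\cF_0$ be the set of forests in $\cF$, and let $\cF_1=\cF\setminus\cF_0$. We prove the slightly stronger bound
\begin{equation}\label{eq:strong}
\tau e(G)\le K\big(q^{1/b}n^{1+1/b}+w_\tau(\cF_0)+\eta\, w_\tau(\cF_1)\big),\qquad\text{where }\eta=(q_*/q)^{\frac{ab-1}{b}}\le1.
\end{equation}
Since $qn>1$, replacing $q$ by $\lceil qn\rceil/n$ at most doubles $q$ and does not increase $\eta$. So it suffices to prove \eqref{eq:strong} with $16A$ in place of $K$ when $N=qn\ge2$ is an integer.

Form $G'$ by choosing a uniformly random set of $N$ vertices of $G$ and keeping each edge inside it independently with probability $\tau/q$. A given edge of $G$ lies in $G'$ with probability $\frac{N(N-1)}{n(n-1)}\cdot\frac\tau q\ge q\tau/2$. A given $\sigma\in\cF$ lies in $G'$ with probability at most $q^{v(\sigma)-|\sigma|}\tau^{|\sigma|}$. We have $v(\sigma)-|\sigma|\ge1$ for $\sigma\in\cF_0$. We also have $v(\sigma)-|\sigma|\ge2-a$ for $\sigma\in\cF_1$, because deleting $a-1$ suitable edges turns $\theta$ into a tree. So if $X_j$ counts the members of $\cF_j$ that lie in $G'$, then
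\[\E[e(G')]\ge q\tau e(G)/2,\qquad \E[X_0]\le q\,w_\tau(\cF_0),\qquad \E[X_1]\le q^{2-a}w_\tau(\cF_1).\]

Delete one edge from each member of $\cF_0$ lying in $G'$, and choose one cycle from each member of $\cF_1$ lying in $G'$. The chosen cycles have length $2b$ and form a cover of the remaining graph, so Proposition~\ref{prop:cycles} gives
\[e(G')-X_0\le8A\big(N^{1+1/b}+N^{1/b-1}X_1\big).\]
Taking expectations and dividing by $q$, we find
\[\tfrac12\tau e(G)\le w_\tau(\cF_0)+8A\big(q^{1/b}n^{1+1/b}+q^{1-a}N^{1/b-1}w_\tau(\cF_1)\big).\]
Finally, $q^{1-a}N^{1/b-1}=q^{-(ab-1)/b}n^{-(b-1)/b}=\eta$.
\end{proof}

\section{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:finish}

\subsection{Upper Bounds}

We iterate the container lemma as Morris and Saxton~\cite{MS} do, using a generating function for the bookkeeping.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $n\ge3$, and put $M=p^{1/b}n^{1+1/b}$ and $m_i=2^i\cdot4KM/p$. For a graph $G$ on $[n]$, define
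\[Z(G)=\sum_{H}(2p)^{e(H)},\]
where $H$ runs over the $\theta$-free subsets of $E(G)$. Let $z_i$ be the maximum of $Z(G)$ over graphs with $e(G)\le m_i$. Then $z_0\le(1+2p)^{m_0}\le\exp(8KM)$.

Let $i\ge1$ and $e(G)\le m_i$. Set
\[q=p\cdot\max\{2^{-i},(\log n)^{-2b}\},\qquad t_i=q^{1/b}n^{1+1/b},\qquad \tau=4Kt_i/m_i.\]
The hypothesis on $p$ gives $q_*\le q\le p$. Hence $t_i\le M$ and $\tau\le2^{-i}p\le q$. Apply Lemma~\ref{lem:containers} with $\ep=1/(4K)$ to the hypergraph on $E(G)$ whose hyperedges are the copies of $\theta$. For every $\theta$-free $H\sub G$ we get a set $S\sub H\sub f(S)$ of size at most $s:=4KDt_i$. The graph $f(S)$ has a cover of $\tau$-weight at most $\ep\tau m_i=t_i$, so Proposition~\ref{prop:edges} gives
\[e(f(S))\le2Kt_i/\tau=m_{i-1}.\]
Since $H$ is determined by $S$ and the $\theta$-free subgraph $H\setminus S$ of $f(S)$, we conclude that
\[Z(G)\le z_{i-1}\sum_{S\sub E(G),\,|S|\le s}(2p)^{|S|}\le z_{i-1}\,4^{is}\big(1+2p\cdot4^{-i}\big)^{m_i}\le z_{i-1}\exp\big(O(it_i+2^{-i}M)\big).\]
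The same bound therefore holds for $z_i$.

We have $t_i\le\big(2^{-i/b}+(\log n)^{-2}\big)M$, and $m_j\ge n^2$ for $j=\lceil2\log_2n\rceil$. Thus the complete graph satisfies
\[\log Z(K_n)\le O(M)\Big(1+\sum_{i=1}^{j}\big(i2^{-i/b}+i(\log n)^{-2}\big)\Big)=O(M).\]
The expected number of $\theta$-free subgraphs of $G_{n,p}$ with at least $x$ edges is at most $2^{-x}Z(K_n)$. This tends to 0 when $x$ is a sufficiently large constant multiple of $M$.
\end{proof}

\subsection{Lower Bounds}

The lower bound in the first range is due to Spiro~\cite{Spiro}. We derive it from the following result by the blow-up construction that Morris and Saxton~\cite{MS} used for even cycles.

\begin{thm}[Conlon~\cite{Conlon}]\label{thm:conlon}
For every $b\ge2$ there is an $\ell=\ell(b)\ge1$ such that, for all $N$, some $N$-vertex graph with $\Omega(N^{1+1/b})$ edges has at most $\ell$ paths of length $b$ between any two vertices.
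\end{thm}

\begin{lem}\label{lem:lower}
If $a>\ell(b)$ and $pn\to\infty$, then $\E[\ex(G_{n,p},\theta)]=\Omega(p^{1/b}n^{1+1/b})$.
\end{lem}

\begin{proof}
Let $s=\lfloor1/p\rfloor$ and $N=\lfloor n/s\rfloor=\Theta(pn)$, and take a graph on $[N]$ as in Theorem~\ref{thm:conlon}. We first remove its short cycles. Repeatedly delete vertices of degree less than $(\ell+2)b$, losing $O(N)$ edges. Now any two vertices are joined by at most $\ell$ paths of each length $j<b$. Indeed, given $\ell+1$ such paths, we could greedily extend them all at one end by a common path of length $b-j$, contradicting Theorem~\ref{thm:conlon}. So each edge shares a cycle of length at most $b$ with at most $b^2\ell$ other edges. Choosing edges greedily, we obtain a subgraph $J$ with $\Omega(N^{1+1/b})$ edges and no cycle of length at most $b$.

Take disjoint sets $V_1,\ldots,V_N\sub[n]$ of size $s$. For each $ij\in E(J)$, put into $H$ the isolated edges of the bipartite graph $G_{n,p}[V_i,V_j]$. Since $1/2\le ps\le1$, we have $(1-p)^{s-1}\ge1/3$, and hence
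\[\E[e(H)]=e(J)\,s^2p(1-p)^{2s-2}=\Omega(sN^{1+1/b})=\Omega(p^{1/b}n^{1+1/b}).\]
The map sending $V_i$ to $i$ is a homomorphism from $H$ to $J$ that is injective on every neighborhood. It sends a path of length $b$ to a non-backtracking walk, which is a path because $J$ has no cycle of length at most $b$. So it would send the main paths of a copy of $\theta$ to $a>\ell$ paths of length $b$ with common ends and distinct second vertices. This is impossible, so $H$ is $\theta$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a_0=\ell(b)+1$ and write $X=\ex(G_{n,p},\theta)$. The Efron--Stein inequality (see~\cite{Steele}) states that $\mathrm{Var}(X)\le\frac12\sum_{xy}\E[(X-X^{xy})^2]$, where $X^{xy}$ is the value of $X$ after resampling the pair $xy$. Resampling changes the graph with probability at most $2p$ and changes $X$ by at most 1, so $\mathrm{Var}(X)\le pn^2$. By Chebyshev's inequality,
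\begin{equation}\label{eq:conc}
X=(1+o(1))\E[X]\ \text{ w.h.p.\ whenever }\ \E[X]^2\gg pn^2.
\end{equation}
The first range now follows from Theorem~\ref{thm:upper}, Lemma~\ref{lem:lower} and \eqref{eq:conc}.

Let $p_0=n^{-\frac{a(b-1)}{ab-1}}$. Deleting an edge from each copy of $\theta$ shows that
\[p\binom n2\ge\E[X]\ge p\binom n2-p^{ab}n^{a(b-1)+2}=p\binom n2-(p/p_0)^{ab-1}pn^2.\]
Together with \eqref{eq:conc}, this gives the third range. It also shows that w.h.p.\ $X=\Omega(p_0n^2)$ at $p=p_0/2$. At $p=q_*(\log n)^{2b}$, Theorem~\ref{thm:upper} gives $X=O(p_0n^2(\log n)^2)$ w.h.p., since $q_*^{1/b}n^{1+1/b}=p_0n^2$. As $X$ is stochastically increasing in $p$, both bounds hold throughout the middle range.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We did not need balanced supersaturation, but it can be recovered from \eqref{eq:strong} by a greedy argument like those in \cite{JL,MS}. McKinley and Spiro proved the following for $a\ge100$ and $b\ge3$, and asked whether it holds for all $a\ge3$ \cite[Corollary~5.2 and Question~7.2]{McS}.

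\begin{cor}
Let $a,b\ge2$, and let $G$ be an $n$-vertex graph with $kn^{1+1/b}$ edges, where $k\ge2K$. Then $G$ has a family $\cH$ of $\Omega(k^{ab}n^2)$ copies of $\theta$ such that every edge set $\sigma$ with $1\le|\sigma|\le ab$ lies in
\[O\bigg(\frac{k^{ab}n^2}{e(G)\min\big\{k^{\frac b{b-1}},\,kn^{\frac{b-1}{b(ab-1)}}\big\}^{|\sigma|-1}}\bigg)\]
members of $\cH$.
\end{cor}

\begin{proof}
Put $q=\max\{q_*,(2K/k)^{b/(b-1)}\}$ and $\tau=2Kq^{1/b}/k\le q$. Let $R=k^{ab}n^2$ and $\Delta(\sigma)=\tau^{|\sigma|-1}R/e(G)$, which has the order displayed above. With $\eta$ as in \eqref{eq:strong}, we have
\[\tau e(G)=2Kq^{1/b}n^{1+1/b},\qquad \eta\tau^{ab}R=(2K)^{ab-1}\tau e(G).\]
In particular, $\Delta(\sigma)\ge1$ for $|\sigma|\le ab$. Choose $\cH$ maximal such that $\deg_\cH(\sigma)\le\Delta(\sigma)+1$ for all non-empty $\sigma$, where $\deg_\cH(\sigma)$ counts the members containing $\sigma$. By maximality, $\cH$ together with the non-empty sets satisfying $\deg_\cH(\sigma)>\Delta(\sigma)$ is a cover of $G$. Each of the latter sets has $\tau^{|\sigma|}\le\tau e(G)\deg_\cH(\sigma)/R$, so their total $\tau$-weight is at most $2^{ab}\tau e(G)|\cH|/R$. Dividing \eqref{eq:strong} by $\tau e(G)$ gives
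\[1\le\tfrac12+K\big(2^{ab}+(2K)^{ab-1}\big)|\cH|/R,\]
so $|\cH|=\Omega(R)$.
\end{proof}

McKinley and Spiro also ask about other powers of rooted trees. Outside Proposition~\ref{prop:cycles}, our upper bound used little about $\theta$ beyond the densities of its subgraphs, which suggests the following.

\begin{quest}
For which other powers of rooted trees does the best possible Tur\'an bound survive forbidding a sparse family of subgraphs containing cycles, as in Proposition~\ref{prop:cycles}?
\end{quest}

\appendix

\section{Proof of Lemma~\ref{lem:containers}}\label{app:containers}

Short proofs of container lemmas appear in \cite{BDTT,CS,NP}. The one below uses a fractional cover of least norm. Its potential is a quadratic relative of the cover weight in \cite{CS}, and Euclidean norms and convexity were used for containers by Balogh and Samotij~\cite{BS}.

\begin{proof}
Let $c=4^{-r}\ep$ and $D=1/c$. Consider real functions $g$ on the subsets of $V$ with $g(\emptyset)=0$, under the Euclidean norm $\|g\|^2=\sum_\sigma\tau^{|\sigma|}g(\sigma)^2$. For an independent set $S$, let $P_S$ be the set of those $g$ which vanish on all sets meeting $S$ and satisfy
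\[\sum_{\sigma\sub E}g(\sigma)\ge1\quad\text{for every hyperedge }E.\]
The set $P_S$ is closed and convex, and it contains the indicator function of the singletons outside $S$. So it has a unique element $g_S$ of least norm, and $\|g_S\|^2\le\tau|V|$. Define
\[Q_S(v)=\sum_{\sigma\ni v}\tau^{|\sigma|}g_S(\sigma)^2,\qquad f(S)=\{v\in V:Q_S(v)\le c\tau\}.\]

For (b), let $\cF=\{\sigma\sub f(S):g_S(\sigma)\ge2^{-r}\}$. A hyperedge has $2^r$ subsets, so every hyperedge inside $f(S)$ contains a member of $\cF$. Moreover, $w_\tau(\cF)\le4^r\sum_{v\in f(S)}Q_S(v)\le\ep\tau|V|$.

For (a), choose $S\sub I$ to maximize $\|g_S\|^2-c|S|$. Comparing with $\emptyset$ gives $c|S|\le\tau|V|$, as required. Every $v\in S$ has $Q_S(v)=0$ and so lies in $f(S)$. Let $v\in I\setminus S$, and write $g=g_S$ and $g'=g_{S\cup\{v\}}$. Since $g'\in P_S$ and $g$ has least norm in this convex set, we have $\langle g,g'-g\rangle\ge0$. Together with the choice of $S$, this gives
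\[\|g'-g\|^2\le\|g'\|^2-\|g\|^2\le c.\]
Define $g''$ by setting, for each $\sigma\not\ni v$,
\[g''(\sigma)=g(\sigma),\qquad g''(\sigma\cup\{v\})=g'(\sigma)-g(\sigma).\]
This function vanishes on sets meeting $S$. Its sum over the subsets of a hyperedge $E$ equals that of $g$ if $v\notin E$, and that of $g'$ if $v\in E$. Hence $g''\in P_S$, and so
\[\|g\|^2\le\|g''\|^2\le\|g\|^2-Q_S(v)+\tau\|g'-g\|^2.\]
Thus $Q_S(v)\le c\tau$, that is, $v\in f(S)$.
\end{proof}

\end{document}
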